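\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb, amsfonts}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\vrt}{\mathsf{vert}}
\DeclareMathOperator{\edge}{\mathsf{edge}}
\newcommand{\ohom}{\overline{\Hom}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\intertitle}[1]{\par\medskip\noindent{\em #1}\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[A short construction of an ``almost'' full embedding]
{A short construction of an ``almost'' full embedding of graphs into groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Prze\'zdziecki's theorem: there is a functor $F$
  from directed multigraphs to groups such that the nontrivial homomorphisms
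  $F\Gamma\to F\Delta$, taken up to conjugation, correspond bijectively to
  the maps $\Gamma\to\Delta$. Our group $F\Gamma$ is the colimit of a star of
  groups, with a solvable group in the middle and finite simple groups
  attached to it along copies of $S_4$. The proof uses the action on one
  tree, linear algebra over $\FF_2$, and classical facts about $M_{11}$ and
  $PSL_2(p)$.

  \vspace{4pt}
  \noindent{\it MSC:} 18B15; 20E06; 20E08; 20J15
\end{abstract}

\maketitle

\section{Introduction}

Prze\'zdziecki \cite[Theorem 5.13]{prz} showed that the category of groups
contains a copy of the category of graphs, provided that one disregards
trivial homomorphisms and conjugation. He constructed a functor $F$, defined
on all directed multigraphs, which induces bijections
$$\Hom(\Gamma,\Delta)\cup\{*\}\longrightarrow\Rep(F\Gamma,F\Delta).$$
The right-hand side is the set of conjugacy classes of homomorphisms, and
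$*$ goes to the trivial class. This makes functorial Matumoto's realization
of every group as an outer automorphism group \cite{matumoto}. It has
applications to localizations \cite{prz} and to descriptive set theory
\cite{dai}.

In this article we prove the same theorem with a different functor, for which
the verification is much shorter. The source category is unchanged: loops,
parallel edges, isolated vertices and the empty graph are allowed, and there
is no bound on cardinality. We also obtain the refined form
\cite[Theorem 5.16]{prz}, which describes the homomorphisms themselves and
not only their conjugacy classes.

We know of two earlier constructions. In \cite{prz} each edge of $\Gamma$ is
replaced with a chain of finite groups, subject to eight conditions. The
resulting graph of groups has circuits, so Bass-Serre theory does not apply
directly to its colimit. Much of the proof goes into controlling an action on
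a graph which need not be a tree, by means of an auxiliary splitting over a
free product. Recently Genevois and Paolini \cite{gp} obtained an almost full
embedding of the category of connected simple graphs with at least two
vertices, using small cancellation over free products. Their construction
takes about twenty pages, and their functor has further properties which we
do not pursue.

Our observation is that all the incidences of $\Gamma$ can be stored, as
linear relations, inside a single solvable vertex group. We record $\Gamma$
as a vector space over $\FF_2$ with five distinguished subsets. Each nonzero
vector determines a copy of $S_4$ in a solvable group $W\Gamma$, and we mark
a vector of the $i$-th subset by attaching the $i$-th of five finite simple
groups along its copy of $S_4$. The underlying graph is then a star, whatever
$\Gamma$ is. All that we need to know about the colimit is which finite
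subgroups contain one of these copies of $S_4$
(Lemma~\ref{lemma-overgroups}).

Several ingredients are borrowed. From \cite{prz} we take the use of amalgams
of finite groups along rigid inclusions, the choice of a Mathieu group for
$F\emptyset$, and the plan of first normalizing a homomorphism on
$F\emptyset$. Recording a map by the vectors $x+f(x)$ is a standard device in
the theory of vector spaces with distinguished subspaces; see Brenner
\cite{brenner}, and G\"obel and Prze\'zdziecki \cite{goebel} for embeddings
of graphs in that setting. The formulation of Theorem~\ref{theorem-main}(a),
with a unique conjugating element, follows \cite[Theorem 1.1]{gp}. No result
of these papers is used in the proof.

\section{Definitions}

An {\em m-graph} $\Gamma$ (a directed multigraph) consists of disjoint sets
$\vrt\Gamma$ and $\edge\Gamma$ and two functions
$\iota,\tau:\edge\Gamma\to\vrt\Gamma$. A {\em map} of m-graphs sends vertices
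to vertices and edges to edges, and commutes with $\iota$ and $\tau$.
{\em Graphs}, that is, sets with a binary relation, form a full subcategory
of the category of m-graphs.

We write $c_g$ for the conjugation $x\mapsto gxg^{-1}$. For groups $G$ and
$G'$, the set of nontrivial homomorphisms $G\to G'$ is denoted
$\ohom(G,G')$. The quotient of $\Hom(G,G')$ by the relation
$\varphi\sim c_g\varphi$, $g\in G'$, is denoted $\Rep(G,G')$.

A {\em star of groups} consists of a {\em central group} $W$, a set of
{\em outer groups} $P_x$, and for each $x$ an {\em edge group} $K_x$ embedded
in both $W$ and $P_x$. Its {\em colimit} is the free product of $W$ and all
the $P_x$, with the two copies of each $K_x$ identified.

\section{Bass-Serre theory}

We use the following case of the structure theorem for trees of groups.

\begin{theorem}[{\cite[Chapter I, \S\S4.4--4.5, Theorem 9]{serre}}]
\label{theorem-tree}
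  Let $G$ be the colimit of a star of groups. Then $W$ and the $P_x$ embed
  in $G$. The graph with vertex set $G/W\sqcup\coprod_x G/P_x$ and edge set
  $\coprod_x G/K_x$, in which $gK_x$ joins $gW$ to $gP_x$, is a tree.
\end{theorem}

The group $G$ acts on this tree by left translation, without inverting edges.
The stabilizer of a coset $gY$ is $gYg^{-1}$.

\begin{rem}\label{remark-tree}
  Two elementary facts about such actions will be needed.
  \begin{itemize}
    \item[(a)] A subgroup which fixes two vertices fixes the segment between
      them. Hence its fixed vertices and edges form a connected set.
    \item[(b)] A finite subgroup fixes a vertex, since it preserves the
      center of the finite subtree spanned by an orbit.
  \end{itemize}
\end{rem}

\section{Construction of the functor $F$}

Let $U=\FF_2^2$, let $H=GL_2(\FF_2)\cong S_3$, and let
$K=U\rtimes H\cong S_4$. We fix five nonabelian finite simple groups
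$M=P_0,P_1,\ldots,P_4$, each containing $K$ as a subgroup, such that:
\begin{itemize}
  \item[C1] If $i\neq k$ then $|P_i|$ does not divide $|P_k|$.
  \item[C2] The only automorphism of $P_i$ fixing $K$ pointwise is the
    identity.
  \item[C3] All automorphisms of $M$ are inner, and $96$ does not divide
    $|M|$.
\end{itemize}

\begin{lemma}\label{lemma-exists}
  Conditions C1--C3 are satisfied by the Mathieu group $M=M_{11}$ and the
  groups $PSL_2(p)$ for $p=7,17,23,31$.
\end{lemma}

\begin{proof}
  We quote the following classical facts; see \cite{atlas} and
  \cite[II.8.27]{huppert}. The group $M_{11}$ is simple, has only inner
  automorphisms, and acts sharply $4$-transitively on $11$ points. For a
  prime $p\equiv\pm1\pmod 8$ the group $PSL_2(p)$ is simple and contains
  $S_4$, and its automorphisms are the conjugations by elements of
  $PGL_2(p)$. The five orders are $7920$, $168$, $2448$, $6072$ and $14880$,
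  which gives C1 and C3. It remains to check that $K$ has trivial centralizer
  in $M_{11}$ and in $PGL_2(p)$.

  In $M_{11}$ we take for $K$ the stabilizer of a four-element set $Y$. It is
  the full symmetric group of $Y$, by sharp $4$-transitivity. If $g$
  centralizes $K$ then $gY$ is a $K$-orbit. Were it disjoint from $Y$, a
  transposition in $K$ would fix four points, two in $Y$ and two in $gY$,
  which is impossible. So $g$ lies in the center of $K$, and $g=1$.

  In $PSL_2(p)$ we take any subgroup $K\cong S_4$. Suppose that it commutes
  in $PGL_2(p)$ with the class of a nonscalar matrix $g$. For a matrix $k$
  representing an element of $K$ we have $kgk^{-1}=\pm g$, by taking
  determinants. The sign is a homomorphism on $K$, hence trivial on $A_4$.
  But the matrices commuting with $g$ form the commutative algebra
  $\FF_p[g]$, and $A_4$ is not abelian.
\end{proof}

\intertitle{The marked vector space $A\Gamma$.}

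For an m-graph $\Gamma$, let $A\Gamma$ be the vector space over $\FF_2$ with
basis $\{z\}\sqcup\vrt\Gamma\sqcup\edge\Gamma$, where $z$ is a new symbol.
We distinguish five sets of nonzero vectors:
\begin{gather*}
  X_0\Gamma=\{z\},\qquad X_1\Gamma=\vrt\Gamma,\qquad X_2\Gamma=\edge\Gamma,\\
  X_3\Gamma=\{e+\iota e\mid e\in\edge\Gamma\},\qquad
  X_4\Gamma=\{e+\tau e\mid e\in\edge\Gamma\}.
\end{gather*}
A {\em mark} of $\Gamma$ is a pair $(i,a)$ with $a\in X_i\Gamma$. A map
$f:\Gamma\to\Delta$ extends to a linear map $Af:A\Gamma\to A\Delta$ which
fixes $z$ and sends each $X_i\Gamma$ into $X_i\Delta$.

\begin{lemma}\label{lemma-linear}
  If $\lambda:A\Gamma\to A\Delta$ is linear and
  $\lambda(X_i\Gamma)\subseteq X_i\Delta$ for all $i$, then $\lambda=Af$ for
  a unique map $f:\Gamma\to\Delta$.
\end{lemma}

\begin{proof}
  The map $\lambda$ fixes $z$ and sends vertices to vertices and edges to
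  edges. For an edge $e$ we have $\lambda e+\lambda\iota e=e'+\iota e'$ for
  some edge $e'$ of $\Delta$. Comparing coordinates gives $e'=\lambda e$ and
  $\lambda\iota e=\iota\lambda e$. The same argument applies to $\tau$.
\end{proof}

\intertitle{The groups $W\Gamma$ and $F\Gamma$.}

Let
$$W\Gamma=(U\otimes A\Gamma)\rtimes H,$$
where $H$ acts on the factor $U$. Thus $U\otimes A\Gamma$ is the space of
columns with two entries in $A\Gamma$, acted on by $2\times2$ matrices. The
group $W\Gamma$ is solvable. Each $a\in A\Gamma$ defines a homomorphism
$$j_a:K\to W\Gamma,\qquad j_a(u,h)=(u\otimes a,h),$$
which is injective if $a\neq0$. Its image $K_a=(U\otimes a)\rtimes H$ contains
$H$. A linear map $\lambda:A\Gamma\to A\Delta$ induces a homomorphism
$\lambda_*:W\Gamma\to W\Delta$ with $\lambda_*j_a=j_{\lambda a}$.

We form a star of groups with central group $W\Gamma$. For every mark $(i,a)$
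we attach a copy $P_{i,a}$ of $P_i$, identifying $K\subseteq P_i$ with $K_a$
by means of $j_a$. In the picture $v$ runs over the vertices and $e$ over the
edges of $\Gamma$:
$$
\xymatrix@C=5em@R=3em{
  P_{1,v} \ar@{-}[dr]_{K_v} & P_{2,e} \ar@{-}[d]^(0.4){K_e} &
    P_{3,e+\iota e} \ar@{-}[dl]^{K_{e+\iota e}} \\
  P_{0,z} \ar@{-}[r]_{K_z} & W\Gamma \ar@{-}[r]_(0.45){K_{e+\tau e}} &
    P_{4,e+\tau e}
}
$$
We define $F\Gamma$ to be the colimit of this star. The isomorphisms between
copies of $P_i$ which correspond to the identity of $P_i$ are called
{\em standard}. For $f:\Gamma\to\Delta$ and $\lambda=Af$, let
$Ff:F\Gamma\to F\Delta$ be $\lambda_*$ on $W\Gamma$ and the standard
isomorphism $P_{i,a}\to P_{i,\lambda a}$ on each outer group. These agree on
the edge groups because $\lambda_*j_a=j_{\lambda a}$, and so $F$ is a functor.

We identify $P_{0,z}$ with $M$. Then $F\emptyset=M$, and every $Ff$ is the
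identity on $M$.

\section{Properties of the functor $F$}

Throughout this section $\Gamma$ and $\Delta$ are arbitrary m-graphs.

\begin{lemma}\label{lemma-overgroups}
  Let $a\in A\Delta$ be nonzero.
  \begin{itemize}
    \item[(a)] $K_a$ is its own normalizer in $W\Delta$, and in $P_{i,a}$
      whenever $(i,a)$ is a mark.
    \item[(b)] A finite subgroup of $F\Delta$ which contains $K_a$ lies in
      $W\Delta$, or in $P_{i,a}$ for some $i$ such that $(i,a)$ is a mark.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) All automorphisms of $S_4$ are inner, so it suffices to see that the
  centralizers are trivial. In $P_{i,a}$ this follows from C2. In $W\Delta$
  even $H$ has trivial centralizer, since $H$ is centerless and fixes no
  nonzero element of $U\otimes A\Delta$.

  (b) We find the vertices fixed by $K_a$ in the tree of
  Theorem~\ref{theorem-tree}. One of them is $W\Delta$. An edge at this
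  vertex has the form $gK_b$, for a mark $(i,b)$ and $g\in W\Delta$. If $K_a$
  fixes it then $K_a=gK_bg^{-1}$, as both groups have order $24$. We
  intersect with $U\otimes A\Delta$. Since $U\otimes b$ is normal in
  $W\Delta$, we get $U\otimes a=U\otimes b$, that is, $a=b$. Now $g\in K_a$ by
  (a), so the edge leads to the vertex $P_{i,a}$. The edges at $P_{i,a}$ are
  the $gK_a$ with $g\in P_{i,a}$, and by (a) the only one fixed by $K_a$
  leads back to $W\Delta$.

  By Remark~\ref{remark-tree}(a), the vertices fixed by $K_a$ are therefore
  just $W\Delta$ and the $P_{i,a}$. By Remark~\ref{remark-tree}(b), a finite
  group containing $K_a$ fixes one of them.
\end{proof}

\begin{lemma}\label{lemma-m}
  A nontrivial homomorphism $\varphi:F\Gamma\to F\Delta$ is injective on each
  outer group, and there is a unique $g\in F\Delta$ such that
  $c_g^{-1}\varphi$ is the identity on $M$.
\end{lemma}

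\begin{proof}
  The outer groups are simple and all contain $H$. They generate $F\Gamma$,
  because the marked vectors span $A\Gamma$. If $\varphi$ failed to be
  injective on one of them, it would kill $H$, hence all of them, and would
  be trivial.

  By Remark~\ref{remark-tree}(b), a conjugate of $\varphi(M)\cong M$ lies in
  $W\Delta$ or in an outer group. As $W\Delta$ is solvable, C1 leaves only
  the outer group $M$, and then C3 provides $g$. For uniqueness, note that
  $M$ is too large to fix an edge of the tree, so it fixes only the vertex
  $P_{0,z}$. An element centralizing $M$ must fix this vertex too. It
  therefore lies in the center of $M$, which is trivial.
\end{proof}

\begin{lemma}\label{lemma-center}
  If $\varphi:F\Gamma\to F\Delta$ is the identity on $M$, then its
  restriction to $W\Gamma$ is $\lambda_*$ for a linear map
  $\lambda:A\Gamma\to A\Delta$.
\end{lemma}

\begin{proof}
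  For $a\in A\Gamma$ the group $B=(U\otimes\langle z,a\rangle)\rtimes H$ has
  order $24$ or $96$. Hence $\varphi(B)$ contains $K_z$ with index $1$, $2$
  or $4$. The only mark with vector $z$ is $(0,z)$, so by
  Lemma~\ref{lemma-overgroups}(b) the group $\varphi(B)$ lies in $W\Delta$ or
  in $M$. In the latter case C3 excludes index $4$ and
  Lemma~\ref{lemma-overgroups}(a) excludes index $2$, so
  $\varphi(B)=K_z\subseteq W\Delta$. The groups $B$ generate $W\Gamma$, hence
  $\varphi(W\Gamma)\subseteq W\Delta$.

  Since $\varphi$ is the identity on $H$, the image of
  $\varphi(U\otimes A\Gamma)$ under the projection $W\Delta\to H$ is a normal
  $2$-subgroup of $H\cong S_3$, and so it is trivial. Thus $\varphi$ restricts
  to an $H$-equivariant additive map $U\otimes A\Gamma\to U\otimes A\Delta$.
  This is a $2\times2$ matrix of linear maps $A\Gamma\to A\Delta$ which
  commutes with
  $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
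  $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It therefore
  has the form
  $\left(\begin{smallmatrix}\lambda&0\\0&\lambda\end{smallmatrix}\right)$.
\end{proof}

\begin{lemma}\label{lemma-induced}
  If $\varphi:F\Gamma\to F\Delta$ is the identity on $M$, then $\varphi=Ff$
  for a unique map $f:\Gamma\to\Delta$.
\end{lemma}

\begin{proof}
  Let $\lambda$ be as in Lemma~\ref{lemma-center} and let $(i,a)$ be a mark of
  $\Gamma$. We have $\varphi j_a=j_{\lambda a}$, and $\varphi$ is injective on
  $P_{i,a}$ by Lemma~\ref{lemma-m}. Hence $\lambda a\neq0$, and
  $\varphi(P_{i,a})$ is a copy of $P_i$ containing $K_{\lambda a}$. It is not
  solvable, so Lemma~\ref{lemma-overgroups}(b) places it in
  $P_{k,\lambda a}$ for a mark $(k,\lambda a)$ of $\Delta$. By C1 we have
  $k=i$. The isomorphism $\varphi:P_{i,a}\to P_{i,\lambda a}$ agrees with the
  standard one on $K_a$, so by C2 it is standard.

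  In particular $\lambda(X_i\Gamma)\subseteq X_i\Delta$ for all $i$, and
  Lemma~\ref{lemma-linear} gives $f$ with $\lambda=Af$. The homomorphisms
  $\varphi$ and $Ff$ agree on the central group and on all outer groups, so
  they are equal. Finally, the restriction of $Ff$ to $W\Gamma$ determines
  $Af$, and hence $f$.
\end{proof}

\begin{theorem}\label{theorem-main}
  Let $\Gamma$ and $\Delta$ be m-graphs.
  \begin{itemize}
    \item[(a)] The assignment $(g,f)\mapsto c_g\circ Ff$ is a bijection
      $$F\Delta\times\Hom(\Gamma,\Delta)\longrightarrow
        \ohom(F\Gamma,F\Delta).$$
    \item[(b)] Sending $f$ to the class of $Ff$, and $*$ to the trivial
      class, gives a bijection
      $$\Hom(\Gamma,\Delta)\cup\{*\}\longrightarrow\Rep(F\Gamma,F\Delta).$$
  \end{itemize}
  Both bijections are natural in $\Gamma$ and $\Delta$. In particular $F$ is
  faithful and almost full, on m-graphs and on graphs.
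\end{theorem}

\begin{proof}
  Each $Ff$ is the identity on $M$, so $c_g\circ Ff$ is nontrivial, and (a)
  follows from Lemmas~\ref{lemma-m} and~\ref{lemma-induced}. Conjugation
  changes only the first coordinate of $(g,f)$, and acts transitively on it,
  which gives (b). Naturality follows from the functoriality of $F$ and the
  identity $Ff'\circ c_g=c_{Ff'(g)}\circ Ff'$.
\end{proof}

For $\Gamma=\emptyset$, part (a) identifies $F\Delta$ with
$\ohom(F\emptyset,F\Delta)$. Substituting this back into (a) yields the
refined statement \cite[Theorem 5.16]{prz}.

\begin{corollary}\label{corollary-refined}
  There is a bijection, natural in $\Gamma$ and $\Delta$,
  $$\Hom(F\Gamma,F\Delta)\cong
    \bigl(\ohom(F\emptyset,F\Delta)\times\Hom(\Gamma,\Delta)\bigr)
    \cup\{*\}.$$
\end{corollary}

\section{Colimits, orthogonality and homotopy}

We note a few consequences which are relevant to the applications in
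\cite{prz}.

\begin{rem}
  The functor $F$ preserves directed colimits. Indeed, the functors
  $\Gamma\mapsto W\Gamma$ and $\Gamma\mapsto X_i\Gamma$ do, and $F\Gamma$ is
  obtained from $W\Gamma$ by adjoining, naturally, a fixed finite set of
  generators and relations for each element of each $X_i\Gamma$.
\end{rem}

\begin{rem}
  Let $f:\Gamma\to\Phi$ be a map of m-graphs. By
  Corollary~\ref{corollary-refined}, composition with $f$ is a bijection
  $\Hom(\Phi,\Delta)\to\Hom(\Gamma,\Delta)$ if and only if composition with
  $Ff$ is a bijection $\Hom(F\Phi,F\Delta)\to\Hom(F\Gamma,F\Delta)$. That is,
  $F$ preserves and reflects orthogonality.
\end{rem}

\begin{rem}
  The free homotopy classes of maps $K(G,1)\to K(G',1)$ correspond to
  $\Rep(G,G')$. So $\Gamma\mapsto K(F\Gamma,1)$ is a faithful functor to the
  unpointed homotopy category, and the only classes it misses are the
  null-homotopic ones.
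\end{rem}

\section{Closing remarks}

Our functor is not isomorphic to that of \cite{prz}, and unlike that functor
it does not preserve pushouts. For distinct vertices $v$ and $w$ the
subgroups $U\otimes v$ and $U\otimes w$ commute in $F\{v,w\}$, but not in
$F\{v\}*_MF\{w\}$. Preservation of connected colimits is not part of the
embedding theorem. It does underlie the approximation of groups by graphs in
\cite[Section 7]{prz}, which we do not claim for our $F$.

On the other hand, if $\Gamma$ is finite then $F\Gamma$ is the colimit of a
finite tree of finite groups, and so it is finitely generated and virtually
free \cite[Chapter II, \S2.6]{serre}. We do not know whether one can go
further.

\smallskip
{\em Question:} Is there an almost full embedding of the category of finite
graphs into the category of finite groups?

\end{document}
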